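\documentclass[aps,prd,showpacs]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\begin{document}
\title{An exact stochastic Noether theorem and the drag of homogeneous random forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent An exact conservation law is derived for mechanical systems whose random forces have a continuous symmetry only in distribution. The conserved mean is that of the Noether charge plus a term which measures the response of the trajectory to a displacement of the random field. A converse is also proved. It had been claimed that the mean of the Noether charge alone is conserved. For the momentum of a Newtonian particle, we show that this fails for every sufficiently regular homogeneous random potential which exerts a force, in every dimension and at every later time. For Maxwellian initial momenta of small inverse temperature $\beta$, the mean drag is positive and of order $\beta^{1/2}$ for bounded potentials, and $\beta^{1/2+o(1)}$ for Gaussian and Poisson ones. No weak coupling, mixing or Markov hypothesis is used. For a relativistic charge we obtain gauge invariant conserved means, and we determine the bounded homogeneous electromagnetic fields which conserve the mean momentum. Random forces prescribed in the rest frame are also examined.
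\end{abstract}

\maketitle

\section{Introduction}

The Noether theorem associates a conserved charge with each continuous symmetry of the action. A random external field usually destroys the symmetry in each of its realizations, although its probability distribution may remain invariant. It is natural to ask which conservation law is left in this situation. Following the simulations of \cite{CaboBizet}, Gonz\'{a}lez Lezcano and Cabo Montes de Oca \cite{GC} proposed that the mean value of the usual Noether charge is constant. They applied this proposal to a charge in an electromagnetic field with random phases, and to a particle driven by a random function of its proper time.

The invariance condition of \cite{GC} is imposed on a generating functional evaluated along the random trajectories. It is used in the form of the statement that the mean force along the motion vanishes. This statement does not follow from the symmetry of the distribution of the field, because the trajectory is correlated with the field. In the applications of \cite{GC} it is justified by neglecting the dependence of the trajectory on each single phase. However, that dependence makes each mode contribute a term quadratic in its amplitude, and the sum of these terms need not be small.

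Here we answer the two questions which this leaves open. First, we find a quantity whose mean is exactly conserved, for any canonical symmetry of the distribution, and we prove a converse (Theorems 1 and 2). Second, we determine when the uncorrected mean momentum is conserved. Our main result (Theorem 3) is a two-sided estimate of the drag exerted by an arbitrary homogeneous random potential. It implies that, if the mean momentum returns to its initial value at a single time for all initial momenta, then no force has acted up to that time. Theorem 4 gives a classification for electromagnetic forces.

Let us relate these results to earlier work. The Noether theorems for stochastic Hamiltonian equations \cite{LO,ST} require every driving Hamiltonian to be invariant, so that each realization has the symmetry. Those of stochastic mechanics and control \cite{Yasue,DeVecchi,Koide} concern processes which extremize an averaged action. The theorems of \cite{Baez} and \cite{Luo} concern Markov generators and random locations of stationary processes, respectively. Two other lines of work are closer to Theorem 1. Antinucci, Galati, Rizi and Serone \cite{AGRS} showed that a shifted current obeys Ward identities in Euclidean field theories with quenched disorder. In fluid mechanics, the Lagrangian mean theory of Andrews and McIntyre \cite{AM,GV} corrects the mean momentum by a pseudomomentum. For translations our conserved quantity is the particle counterpart of that corrected momentum, and the device of differentiating along a parameter of the ensemble goes back to Hayes \cite{Hayes}. Theorem 1 carries this idea to arbitrary canonical symmetries, with no moment condition other than the existence of the mean.

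That random fields can relax the mean momentum is known from the theory of stochastic acceleration \cite{Sturrock}. The results of that theory which we know rely on weak coupling limits \cite{KP,KR} or on fields made of independent scatterers \cite{DK,Aguer}. They do not exclude a strong, correlated, time dependent field whose effects cancel at a chosen instant. Theorem 3 excludes it. It is related in spirit to the rigidity theorems for Newton equations of \cite{BP,Bialy}. Those theorems assume orbits without conjugate points, an assumption which is not made here.

Section II contains the conservation law and its converse. Section III proves the drag theorem. Sections IV and V treat the two kinds of relativistic forces considered in \cite{GC}. The results and their limits are reviewed in the Summary.

\section{Stochastic Noether theorem}

Consider a system with a connected configuration manifold and phase space points $z=(q,p)$. Its Hamiltonian $H(t,z)$ and the first two $z$-derivatives of $H$ are continuous for $0\le t\le T$, and all the trajectories are assumed to exist on this interval. Lagrangians with an invertible Legendre transformation are included, and so are velocity dependent forces.

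Let $J(t,z)$ be a smooth function. For each $t$ it generates a group of canonical transformations $g_s^t$, through $\partial_s f(g^t_sz)=\{f,J\}(g^t_sz)$, which we assume to be defined for all real $s$. The point transformations $\delta q=\Lambda(q)\,\delta s$ correspond to $J=p\cdot\Lambda(q)$. By the usual rule for time dependent canonical transformations, if $z(t)$ is a trajectory of $H$, then $g^t_{-s}z(t)$ is a trajectory of
\begin{equation}
H_s(t,z)=H(t,g^t_sz)-\int_0^s(\partial_tJ)(t,g^t_{s'}z)\,ds'.
\end{equation}
This definition gives
\begin{equation}
(H_s)_{s'}=H_{s+s'},\qquad \partial_sH_s|_{s=0}=-R,\qquad R=\partial_tJ+\{J,H\}. \label{group}
\end{equation}
Along the motion $dJ/dt=R$, so that $R$ is the generalized force associated with $J$.

\subsection{The random forces}

Now let $H$ depend on a random variable $\theta$, and denote the mean over $\theta$ by $\langle\cdot\rangle$. The generator $J$ and the initial point $z_0$ are not random. We say that \emph{the Hamiltonian is statistically invariant} if the random functions $H_s$ and $H$ have the same distribution for every $s$. We say that \emph{the forces are statistically invariant} if the phase space differentials $dH_s$ and $dH$ have the same distribution. The second condition is weaker. Neither of them refers to the trajectories.

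Let $z^s(t)=(q^s(t),p^s(t))$ be the trajectory of $H_s$ which starts at $z_0$, and write $z(t)=z^0(t)$. Define
\begin{equation}
\eta(t)=\partial_sq^s(t)|_{s=0},\qquad \mathcal{I}(t)=J(t,z(t))+p(t)\cdot\eta(t). \label{charge}
\end{equation}
The vector $\eta$ is the response of the position to a displacement of the field. It is obtained from the linearized equations of motion with zero initial data, so it depends only on the past of the trajectory. It vanishes when each realization is invariant.

\medskip\noindent\textbf{Theorem 1.} \textit{If the Hamiltonian is statistically invariant, then}
\begin{equation}
\langle\mathcal{I}(t)\rangle=J(0,z_0). \label{law}
\end{equation}
\textit{If the forces are statistically invariant, then}
\begin{equation}
\Big\langle\mathcal{I}(t)-\int_0^tR(t',z_0)\,dt'\Big\rangle=J(0,z_0). \label{law2}
\end{equation}
\textit{Each identity holds whenever the quantity being averaged is integrable.}
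\medskip

In (\ref{law2}) the force is evaluated at the fixed point $z_0$, so its mean can be found without solving the equations of motion.

\emph{Proof.} Consider the action of the displaced system along its own trajectory,
\begin{equation}
S(s)=\int_0^t\big[p^s\cdot\dot q^s-H_s(t',z^s)\big]\,dt'.
\end{equation}
It is a $C^1$ function of $s$. By Hamilton's equations, the variation of the trajectory contributes only a boundary term, and this term vanishes at $t'=0$. Using (\ref{group}),
\begin{equation}
S'(0)=p(t)\cdot\eta(t)+\int_0^tR(t',z(t'))\,dt'=\mathcal{I}(t)-J(0,z_0). \label{var}
\end{equation}
By the group property, the pair $(S(s),S'(s))$ is obtained by applying one fixed functional to $H_s$. Its distribution is therefore independent of $s$. With the bounded functions $\varphi_n(x)=n\tanh(x/n)$ we get
\begin{equation}
0=\langle\varphi_n(S(1))-\varphi_n(S(0))\rangle=\int_0^1\langle\varphi_n'(S(s))S'(s)\rangle\,ds=\langle\varphi_n'(S(0))S'(0)\rangle. \label{trunc}
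\end{equation}
Since $|\varphi_n'|\le1$ and $\varphi_n'\to1$, dominated convergence gives $\langle S'(0)\rangle=0$, which is (\ref{law}).

For the second statement, replace $S(s)$ by $S(s)+\int_0^tH_s(t',z_0)\,dt'$. The phase space is connected, so this quantity and its $s$-derivative are determined by $dH_s$. Its derivative at $s=0$ is (\ref{var}) minus $\int_0^tR(t',z_0)\,dt'$, and (\ref{trunc}) applies again. $\square$

\medskip
For a translation, $J=e\cdot p$, one has $q^s(t)=q(t;q_0+se,p_0)-se$. Then (\ref{law}) becomes
\begin{equation}
\Big\langle\sum_jp_j(t)\,\frac{\partial q_j(t)}{\partial q_i(0)}\Big\rangle=p_i(0). \label{transl}
\end{equation}
The law proposed in \cite{GC} amounts to replacing the Jacobian matrix in (\ref{transl}) by the identity.

\subsection{The converse}

The symmetry can be recovered from the conservation law if the field is allowed to act on several test bodies. In this subsection the phase space is $\mathbb{R}^{2d}$ and $J$ does not depend on time. The Hessian of $H$, and its gradient at $z=0$, are bounded by a nonrandom constant.

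A \emph{test system} consists of $n$ copies $z_1,\dots,z_n$ of the system and an apparatus which does not feel the field. The apparatus has a position $\alpha$ along the group and a pointer $r$, with conjugate momenta $\pi$ and $\varrho$. The Hamiltonian and the generator are
\begin{equation}
\mathcal{H}=\sum_ie_i(t)H(t,z_i)+(\varrho-1)\,w(t,g_{-\alpha}z_1,\dots,g_{-\alpha}z_n),\qquad \mathcal{J}=\pi+\sum_iJ(z_i).
\end{equation}
The couplings $e_i$ are continuous, $w$ is smooth with compact support, and neither is random. The interaction term is invariant under the group generated by $\mathcal{J}$.

\medskip\noindent\textbf{Theorem 2.} \textit{The mean of the quantity (\ref{charge}) is conserved for all test systems and all initial points if and only if the forces of $H$ are statistically invariant and $\langle R(t,z)\rangle=0$ for all $t$ and $z$.}
\medskip

\emph{Proof.} For initial data and $s$ in compact sets, the trajectories and their $s$-derivatives have nonrandom bounds. Thus all the means below exist and can be differentiated. Sufficiency follows from (\ref{law2}), since the generalized force of the test system is $\sum_ie_iR(t,z_i)$.

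For necessity, take $\alpha=0$ and $\varrho=1$ initially. Both remain constant. The copies then move independently of $w$, so does $\pi$, and $\dot r=w$. Subtracting the conservation law for $w=0$ from that for a given $w$ leaves
\begin{equation}
\partial_s\Big\langle\int_0^Tw(t,z_1^s(t),\dots,z^s_n(t))\,dt\Big\rangle=0 \label{pointer}
\end{equation}
at $s=0$. If the initial point is displayed, the trajectories satisfy $z_i^{s+s'}(t;z_i)=g_{-s}z_i^{s'}(t;g_sz_i)$. Since $w$ and the initial points are arbitrary, (\ref{pointer}) holds for every $s$. Concentrating $w$ near $t=T$ shows that the joint distribution of the $z_i^s(T)$ is independent of $s$.

Now let $e_i\ge0$ have integral $\epsilon$ and be supported within $\epsilon$ of a time $t_i$. As $\epsilon\to0$, the ratio $(z_i^s(T)-z_i)/\epsilon$ tends to the Hamiltonian vector field of $H_s$ at $(t_i,z_i)$. Hence all the finite dimensional distributions of $dH_s$ are independent of $s$. Finally, (\ref{law2}) with $n=1$ and $w=0$ gives $\int_0^Te_1(t)\langle R(t,z)\rangle\,dt=0$ for every $e_1$. $\square$

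\section{Random potential forces}

We now show that the second term of (\ref{charge}) cannot be omitted. Consider a particle of unit mass in $\mathbb{R}^d$, $d\ge1$, with
\begin{equation}
\ddot x_t=-\nabla V(t,x_t),\qquad x_0=a,\qquad \dot x_0=p,\qquad 0\le t\le T,
\end{equation}
and write $p_t=\dot x_t$. The random potential is \emph{homogeneous}: the random functions $V(t,x+b)$ and $V(t,x)$ have the same distribution for every $b$. We do not assume stationarity in time, isotropy, ergodicity or any decay of correlations. The derivatives in the local norm
\begin{equation}
N(x)=\max_{0\le t\le T,\ |x'-x|\le2}\big(|V|+|\partial_tV|+|\nabla V|+|\nabla^2V|+|\nabla^3V|\big)(t,x')
\end{equation}
are assumed to be continuous. Unless otherwise stated, $a=0$.

Let $\langle\cdot\rangle_\beta$ be the mean over the potential and over an independent initial momentum with density $\rho_\beta(p)=(\beta/2\pi)^{d/2}e^{-\beta|p|^2/2}$. The \emph{mean drag} at time $T$ is
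\begin{equation}
D_\beta=-\langle p\cdot(p_T-p)\rangle_\beta=-\int\rho_\beta(p)\;p\cdot(\langle p_T\rangle-p)\,dp. \label{drag}
\end{equation}
It vanishes if the mean momentum is conserved. We measure the strength of the field by
\begin{equation}
\Sigma=\int_0^Tdt\int|k|\,\sigma_t(dk),\qquad\text{where}\quad \langle V(t,x)V(t,0)\rangle=\int e^{ik\cdot x}\sigma_t(dk).
\end{equation}
The spectral measures $\sigma_t$ are positive, and $\Sigma\le T\langle N(0)^2\rangle$ by the Cauchy--Schwarz inequality. Moreover, $\Sigma=0$ exactly when, almost surely, $\nabla V$ vanishes on all of $[0,T]\times\mathbb{R}^d$.

\medskip\noindent\textbf{Theorem 3.} \textit{Let $V$ be homogeneous, let $T>0$ be arbitrary, and suppose that $\Sigma>0$.}

\textit{(i) If $N\le M$ for a constant $M\ge1$, then}
\begin{equation}
e^{-CM}\,\Sigma\le\liminf_{\beta\to0}\frac{D_\beta}{\sqrt\beta}\le\limsup_{\beta\to0}\frac{D_\beta}{\sqrt\beta}\le e^{CM}\,\Sigma,
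\end{equation}
\textit{where $C$ depends only on $d$ and $T$.}

\textit{(ii) If $\langle e^{\kappa N(0)}\rangle<\infty$ for every $\kappa$, then $D_\beta>0$ for all small $\beta$, and $D_\beta=\beta^{1/2+o(1)}$.}

\medskip\noindent\textbf{Corollary.} \textit{Let $V$ be homogeneous and satisfy the moment condition in (ii). Then $\langle p_T\rangle=p$ for every $p$, at one given time $T$, if and only if the force vanishes almost surely throughout $[0,T]$. For $d\ge2$ the same is true if the equality is required only outside a bounded set of momenta.}
\medskip

Part (i) covers every finite sum of waves with independent uniform phases. Part (ii) covers Gaussian potentials with the stated smoothness, by Fernique's theorem. It also covers Poisson sums of a smooth compactly supported profile, for which $N(0)$ is bounded by a multiple of a Poisson variable. Some regularity in time is necessary, since the momentum is a martingale when the potential is a centred white noise in time.

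The proof has three main steps. Liouville's theorem relates the drag to the mean square of the final momentum transfer. A variational argument shows that the final transfer controls the transfers at all the earlier times, so that they cannot cancel. The problem is then reduced to an integral of the force along straight lines.

Until the last subsection we assume $N\le M$ and $0<\beta\le1$. The letter $K$ denotes constants, which may change from line to line, with $1\le K\le e^{CM}$ and $C=C(d,T)$. Put
\begin{equation}
y_t=x_t-a-pt,\qquad u_t=\dot y_t=p_t-p.
\end{equation}
Then $|u_t|\le MT$ and $|y_t|\le MT^2/2$. By Gronwall's inequality, the first and second derivatives of $(x_t,p_t)$ with respect to $(a,p)$ are bounded by $K$, uniformly in $a$ and $p$.

\subsection{Consequences of Liouville's theorem}

Let $V^b(t,x)=V(t,x+b)$. For every measurable $\Psi(V,p)$ which is nonnegative or integrable, we claim that
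\begin{equation}
\Big\langle\int\Psi(V^{x_t},p_t)\,dp\Big\rangle=\Big\langle\int\Psi(V,p)\,dp\Big\rangle. \label{liou}
\end{equation}
Indeed, choose $\chi\ge0$ with $\int\chi=1$. By homogeneity, the right side equals $\langle\iint\chi(x)\Psi(V^x,p)\,dx\,dp\rangle$. The flow preserves volume, so this is
\[
\Big\langle\iint\chi(x_t(a,p))\,\Psi\big(V^{x_t(a,p)},p_t(a,p)\big)\,da\,dp\Big\rangle.
\]
The trajectory from $a$ in $V$ is the translate by $a$ of the trajectory from $0$ in $V^a$, and $V^a$ has the distribution of $V$. After this replacement, $a$ occurs only in $\chi(a+x_t)$. Integrating over $a$ gives (\ref{liou}).

The gain of kinetic energy is
\begin{equation}
W_t=p\cdot u_t+\tfrac12|u_t|^2=V(0,0)-V(t,x_t)+\int_0^t(\partial_tV)(t',x_{t'})\,dt'.
\end{equation}
Thus $|W_t|\le(2+T)M$ for every $p$, and $\rho_\beta(p_t)=\rho_\beta(p)e^{-\beta W_t}$. The choices $\Psi=\rho_\beta(p)$ and $\Psi=V(t,0)\rho_\beta(p)$ in (\ref{liou}) give
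\begin{equation}
\langle e^{-\beta W_t}\rangle_\beta=1,\qquad \langle V(t,x_t)e^{-\beta W_t}\rangle_\beta=\langle V(t,0)\rangle=\langle V(t,pt)\rangle_\beta.
\end{equation}
The first relation is a form of the work identity of Bochkov and Kuzovlev and of Jarzynski \cite{BK,Jarzynski}. Since $|e^{-\beta W_t}-1+\beta W_t|\le K\beta^2$, it implies $|\langle W_T\rangle_\beta|\le K\beta$. In the second we use $|e^{-\beta W_t}-1|\le K\beta$. The results are
\begin{align}
\big|D_\beta-\tfrac12\langle|u_T|^2\rangle_\beta\big|&\le K\beta, \label{fd}\\
\big|\langle V(t,x_t)-V(t,pt)\rangle_\beta\big|&\le K\beta. \label{pot}
\end{align}

\subsection{The final momentum transfer controls the earlier ones}

\noindent\textbf{Lemma 1.} \textit{If $N\le M$ and $\beta\le1$, then}
\begin{equation}
\int_0^T\langle|u_t|^2\rangle_\beta\,dt\le K\langle|u_T|^2\rangle_\beta+K\beta. \label{control}
\end{equation}

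\emph{Proof.} Let $\ell=5MT^2$. We first prove that, for each realization and each $p$,
\begin{equation}
\frac18\int_0^T|u_t|^2dt\le\int_0^T[V(t,x_t)-V(t,pt)]\,dt+2T|u_T|^2+K\,U(p), \label{point}
\end{equation}
where
\[
U(p)=\int_{|a'|\le\ell+1}da'\int_{|p'-p|\le1}dp'\;|u_T(a',p')|^2.
\]
For fixed $p$ define the map
\[
\Phi(a)=a+y_T(a,p)+2Tu_T(a,p),
\]
which satisfies $|\Phi(a)-a|\le\ell/2$. There are two cases.

\emph{First case: $a=0$ is the only solution of $\Phi(a)=\Phi(0)$.} On curves $\gamma\in H^1([0,T];\mathbb{R}^d)$ with both ends free, consider
\begin{equation}
A[\gamma]=\int_0^T\Big[\tfrac12|\dot\gamma|^2-V(t,pt+\gamma)\Big]dt+\frac{|\gamma(T)-\Phi(0)|^2}{4T}.
\end{equation}
Since $V$ is bounded and continuous, $A$ is coercive and weakly lower semicontinuous. It therefore has a minimizer. For this minimizer, $pt+\gamma$ solves Newton's equation, and the natural boundary conditions are
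\[
\dot\gamma(0)=0,\qquad \gamma(T)+2T\dot\gamma(T)=\Phi(0).
\]
Hence $\gamma(t)=a+y_t(a,p)$ for some $a$ with $\Phi(a)=\Phi(0)$. By assumption $a=0$, so the minimizer is $y_t$. The inequality $A[y]\le A[0]$ reads
\[
\int_0^T\Big[\tfrac12|u_t|^2-V(t,x_t)\Big]dt+T|u_T|^2\le-\int_0^TV(t,pt)\,dt+\frac{|y_T|^2}{4T}+y_T\cdot u_T+T|u_T|^2.
\]
Now use $y_T\cdot u_T\le|y_T|^2/(8T)+2T|u_T|^2$ and $|y_T|^2\le T\int_0^T|u_t|^2dt$. This gives (\ref{point}), even without its last term.

\emph{Second case: $\Phi(a)=\Phi(0)$ for some $a\ne0$.} Then $|a|\le\ell$, and $y_T+2Tu_T$ changes by $-a$ between $0$ and $a$. At some point $b$ of the segment joining them, the operator norm must therefore satisfy
\begin{equation}
\|\partial_ay_T+2T\partial_au_T\|(b,p)\ge1. \label{big}
\end{equation}
The flow is canonical, so its Jacobian matrices obey
\[
(\partial_ax_T)^{\top}\partial_pp_T-(\partial_ap_T)^{\top}\partial_px_T=\mathbf{1}.
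\]
Substituting $p_T=p+u_T$ and $\partial_ax_T=\mathbf{1}+\partial_ay_T$ gives
\begin{equation}
(\partial_ay_T)^{\top}=(\partial_au_T)^{\top}\partial_px_T-(\partial_ax_T)^{\top}\partial_pu_T. \label{sympl}
\end{equation}
Let $u_T'$ be the derivative with respect to both $a$ and $p$. Equation (\ref{sympl}) gives $\|\partial_ay_T\|\le K\|u_T'\|$. Hence (\ref{big}) implies $\|u_T'(b,p)\|\ge\delta$, with $\delta=1/K$.

Let $L\le K$ bound the first and second derivatives of $u_T$, and put $h=\min(1/2,\delta/L)$. By Taylor's formula, $u_T$ changes by at least $\delta h/2$ along a suitable segment of length $h$ starting at $(b,p)$. At one end of this segment $|u_T|\ge\delta h/4$. Therefore $|u_T|\ge\delta h/8$ on the ball of radius $\min(1/2,\delta h/(8L))$ around that end. This ball lies in the domain of integration of $U(p)$, so $U(p)\ge1/K$. All the other terms of (\ref{point}) are bounded in absolute value by $K$. Thus (\ref{point}) also holds in this case, once its constant is taken large enough.

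It remains to average (\ref{point}). By homogeneity, $\langle|u_T(a',p')|^2\rangle$ does not depend on $a'$. Pairing $e$ with $-e$ gives
\[
\int_{|e|\le1}\rho_\beta(p'+e)\,de\le C\rho_\beta(p')\cosh(\beta|p'|),
\]
and Gaussian scaling gives $\int\rho_\beta(p')[\cosh(\beta|p'|)-1]\,dp'\le C\beta$. Since $|u_T|\le MT$, it follows that
\[
\langle U\rangle_\beta\le K\langle|u_T|^2\rangle_\beta+K\beta.
\]
By (\ref{pot}), the potential term of (\ref{point}) has mean at most $K\beta$. This proves (\ref{control}). $\square$

\subsection{The impulse along a straight line}

Define
\begin{equation}
X_t=-\int_0^t\nabla V(t',pt')\,dt'.
\end{equation}
The bound on $\nabla^2V$ gives $|u_t-X_t|\le MT\int_0^t|u_{t'}|\,dt'$. Directly and by Gronwall's inequality, respectively, we obtain
\[
|X_T|^2\le K|u_T|^2+K\int_0^T|u_t|^2dt,\qquad |u_T|^2\le K|X_T|^2+K\int_0^T|X_t|^2dt.
\]
Together with (\ref{fd}) and Lemma 1, these inequalities yield
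\begin{equation}
K^{-1}\langle|X_T|^2\rangle_\beta-K\beta\le D_\beta\le K\sup_{t\le T}\langle|X_t|^2\rangle_\beta+K\beta. \label{two}
\end{equation}
The outer members no longer contain the trajectory. They are evaluated by the next lemma, which does not require $N$ to be bounded.

\medskip\noindent\textbf{Lemma 2.} \textit{If $\langle N(0)^2\rangle<\infty$, then}
\begin{equation}
\sup_{t\le T}\langle|X_t|^2\rangle_\beta\le\sqrt{2\pi\beta}\,\Sigma+\beta T^2\langle N(0)^2\rangle,\qquad \lim_{\beta\to0}\frac{\langle|X_T|^2\rangle_\beta}{\sqrt\beta}=\sqrt{2\pi}\,\Sigma.
\end{equation}

\emph{Proof.} For linear combinations $f,g$ of the fields $V_t=V(t,\cdot)$, put $B_\tau(f,g)=\langle\nabla f(p\tau)\cdot\nabla g(0)\rangle_\beta$. This bilinear form is symmetric, by homogeneity and the symmetry $p\to-p$. If $\sigma_f$ is the spectral measure of $f$, then
\[
B_\tau(f,f)=\int|k|^2e^{-|k|^2\tau^2/2\beta}\,\sigma_f(dk)\le\frac{\beta}{\tau^2}\langle f(0)^2\rangle.
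\]
By homogeneity, $\langle|X_t|^2\rangle_\beta=\int_0^t\!\int_0^tB_{t_1-t_2}(V_{t_1},V_{t_2})\,dt_1dt_2$. We use $2B(f,g)=B(f,f)+B(g,g)-B(f-g,f-g)$ and
\[
\langle(V_{t_1}(0)-V_{t_2}(0))^2\rangle\le(t_1-t_2)^2\langle N(0)^2\rangle.
\]
They show that $\langle|X_t|^2\rangle_\beta$ differs by at most $\beta T^2\langle N(0)^2\rangle$ from
\[
\int_0^t\!\!\int_0^tB_{t_1-t_2}(V_{t_1},V_{t_1})\,dt_1dt_2=\sqrt\beta\int_0^tdt_1\int\sigma_{t_1}(dk)\,|k|\int_{-|k|t_1/\sqrt\beta}^{|k|(t-t_1)/\sqrt\beta}e^{-v^2/2}\,dv.
\]
For $k\ne0$ and $0<t_1<t$, the last integral increases to $\sqrt{2\pi}$ as $\beta\to0$. Monotone convergence gives both statements. $\square$

\medskip
Part (i) of Theorem 3 follows from (\ref{two}) and Lemma 2.

\subsection{Unbounded potentials}

Assume now the moment condition of (ii). Covering space by a lattice of balls of radius $2$ and using a union bound shows that $Z=\sup_{t,x}(|\nabla V(t,x)|-|x|)$ has an exponential tail. Since $|\ddot x_t|\le Z+|x_t|$, the trajectories exist on $[0,T]$ and
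\begin{equation}
|p_T|\le C(Z+|p|). \label{growth}
\end{equation}

Fix $\epsilon>0$ and put $M=\epsilon\log(1/\beta)$, with $\beta$ so small that $M\ge1$. Let $\chi$ be the convolution of the indicator function of $\{x:N(x)\le M\}$ with a fixed smooth probability density supported in the unit ball. The potential $\tilde V=\chi V$ is homogeneous. Wherever $\chi$ or one of its derivatives is nonzero, there is a point within distance $1$ at which $N\le M$. The local norm of $\tilde V$ is therefore at most $C_0M$, with $C_0=C_0(d)\ge1$. Hence (\ref{two}) holds for $\tilde V$ with $K=\beta^{-C\epsilon}$, where $C$ is independent of $\epsilon$.

Consider the event that $|p|\le\beta^{-1}$ and $N(x)\le M$ for all $|x|\le\beta^{-2}+1$. The probability that the second condition fails is at most $C\beta^{-2d}\beta^{\kappa\epsilon}\langle e^{\kappa N(0)}\rangle$, for every $\kappa>0$. Thus the complement of the event has probability $O(\beta^n)$ for every $n$.

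On this event $\tilde V=V$ in the ball of radius $\beta^{-2}$. For small $\beta$, that ball contains the trajectory in $\tilde V$ and the line $pt$. Consequently $\tilde u_T=u_T$ and $\tilde X_T=X_T$. On the complement we use the Cauchy--Schwarz inequality, with (\ref{growth}), $\langle|X_T|^4\rangle_\beta\le T^4\langle N(0)^4\rangle$ and $|\tilde u_T|,|\tilde X_T|\le C_0MT$. This gives
\[
D_\beta=\tilde D_\beta+O(\beta),\qquad \langle|\tilde X_T|^2\rangle_\beta=\langle|X_T|^2\rangle_\beta+O(\beta).
\]
In the lower bound of (\ref{two}) apply Lemma 2 to $V$. In the upper bound apply it to $\tilde V$, for which $\tilde\Sigma\le T(C_0M)^2$. After enlarging $C$, we find for small $\beta$
\begin{equation}
\Sigma\,\beta^{1/2+C\epsilon}-\beta^{1-C\epsilon}\le D_\beta\le\beta^{1/2-C\epsilon}.
\end{equation}
Since $\epsilon$ is arbitrary, part (ii) follows. $\square$

\medskip
The first statement of the Corollary is now immediate from (\ref{drag}). If $\langle p_T\rangle=p$ outside a bounded set, then (\ref{drag}) and (\ref{growth}) give $D_\beta=O(\beta^{d/2})$. For $d\ge2$ this also forces $\Sigma=0$.

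\section{Random electrodynamic forces}

Consider a relativistic particle of mass $m>0$ which starts at the origin. We take $c=1$, use the metric $(-,+,+,+)$ and absorb the charge in the field. The equation of motion is $dp_\mu=F_{\mu\nu}dx^\nu$, that is,
\begin{equation}
\dot{\mathbf p}=\mathbf E+\mathbf v\times\mathbf B,\qquad \mathbf v=\mathbf p/\mathcal E,\qquad \mathcal E=\sqrt{m^2+\mathbf p^2}. \label{lorentz}
\end{equation}
The random field satisfies the Maxwell equations $dF=0$. It is of class $C^3$, and it is bounded together with these derivatives by a nonrandom constant. The field of stochastic electrodynamics \cite{Boyer} used in \cite{GC} has these properties when it is restricted to any finite set of modes. Its distribution is then invariant under space-time translations, because these only shift the random phases.

\subsection{Gauge invariant conserved means}

Let $\xi$ be a Killing vector of Minkowski space whose flow $g_s$ preserves the distribution of $F$. No invariance of the potentials is assumed. Let $x^s(t)$ be the trajectory in the field $F_s=g_s^*F$, with fixed initial data, and let $\eta^\mu=\partial_s(x^s)^\mu|_{s=0}$, so that $\eta^0=0$. With $x=x(t)$, define
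\begin{equation}
\mathcal I_\xi(t)=p_\mu\big(\xi^\mu(x)+\eta^\mu\big)+\int_0^1x^\nu F_{\nu\mu}(\lambda x)\big[\xi^\mu(\lambda x)+\lambda\eta^\mu\big]\,d\lambda.
\end{equation}
This quantity is gauge invariant, and it obeys
\begin{equation}
\langle\mathcal I_\xi(t)\rangle=p_\mu(0)\,\xi^\mu(0)\qquad\text{for all }t\ge0. \label{emlaw}
\end{equation}

To prove it, use the radial gauge $A_\mu(x)=\int_0^1\lambda x^\nu F_{\nu\mu}(\lambda x)\,d\lambda$, and let $A^s$ be the corresponding potential of $F_s$. The action $S(s)=\int(-m\,d\tau+A^s_\mu dx^\mu)$ along $x^s$, up to time $t$, is then a functional of $F_s$ alone, and so is $S'(s)$.

At $s=0$ one has $\partial_sF_s=d\omega$, where $\omega_\nu=\xi^\mu F_{\mu\nu}$. The homotopy formula of the Poincar\'e lemma gives
\[
\partial_sA^s=\omega-d\psi,\qquad \psi(x)=\int_0^1x^\nu\omega_\nu(\lambda x)\,d\lambda.
\]
Along the trajectory $\omega_\nu dx^\nu=\xi^\mu dp_\mu=d(\xi^\mu p_\mu)$, by the Killing equation. Therefore
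\[
S'(0)=(p_\mu+A_\mu)\eta^\mu+\big[\xi^\mu p_\mu\big]_0^t-\psi(x)=\mathcal I_\xi(t)-p_\mu(0)\xi^\mu(0).
\]
The trajectory stays in the light cone, so $\eta$ and $S'(0)$ have nonrandom bounds by Gronwall's inequality. The argument (\ref{trunc}) now proves (\ref{emlaw}). For translations and rotations, (\ref{emlaw}) gives the corrected laws of energy, momentum and angular momentum.

\subsection{The mean momentum}

\noindent\textbf{Theorem 4.} \textit{Let the distribution of the field be invariant under space-time translations. Then $\langle\mathbf p(t)\rangle$ is constant on some initial time interval, for every initial momentum, if and only if $\langle\mathbf E\rangle=0$ and, almost surely, $\mathbf B=0$ and $\mathbf E$ is independent of the position.}
\medskip

In particular, no field containing a propagating wave conserves the mean momentum.

\emph{Proof.} Sufficiency is clear from (\ref{lorentz}). For necessity, the condition $\langle\dot{\mathbf p}(0)\rangle=0$ with $\mathbf v=0$ gives $\langle\mathbf E\rangle=0$.

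From now on $\mathbf v$ and $\mathcal E$ denote initial values, and fields without arguments are taken at the origin. Put $\mathcal D=\partial_t+\mathbf v\cdot\nabla$ and $G=\partial\mathbf v/\partial\mathbf p=(\mathbf 1-\mathbf v\mathbf v^{\top})/\mathcal E$. The matrix $G$ is positive definite and even in $\mathbf v$. By translation invariance, total derivatives of polynomials in the field and its derivatives have zero mean. Differentiating (\ref{lorentz}) therefore gives
\begin{equation}
\langle\ddot{\mathbf p}(0)\rangle=\big\langle[G(\mathbf E+\mathbf v\times\mathbf B)]\times\mathbf B\big\rangle=\frac1{\mathcal E}\big\langle\mathbf E\times\mathbf B+(\mathbf v\times\mathbf B)\times\mathbf B-(\mathbf v\cdot\mathbf E)\,\mathbf v\times\mathbf B\big\rangle. \label{second}
\end{equation}
The scalar product of this vector with $\mathcal E\mathbf v$ is $\mathbf v\cdot\langle\mathbf E\times\mathbf B\rangle-\langle|\mathbf v\times\mathbf B|^2\rangle$. It vanishes for both $\mathbf v$ and $-\mathbf v$, so $\langle|\mathbf v\times\mathbf B|^2\rangle=0$ for all $\mathbf v$. By translation invariance and continuity, $\mathbf B$ vanishes identically. Faraday's law then gives $\partial_jE_i=\partial_iE_j$.

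Let $\mathbf x(t)=\mathbf vt+\mathbf y(t)$, and let $\mathcal E_{jkl}$ be the symmetric tensor of third derivatives of $\mathcal E(\mathbf p)$. Summing over repeated indices, Taylor's formula gives
\[
y_j=\frac{t^2}2(G\mathbf E)_j+\frac{t^3}6\big[(G\,\mathcal D\mathbf E)_j+\mathcal E_{jkl}E_kE_l\big]+O(t^4),
\]
with a remainder which is uniform in the realization. Since $\langle\mathbf E(t,\mathbf vt)\rangle=0$,
\[
\langle\dot p_i(t)\rangle=\big\langle(\partial_i\mathbf E+t\,\partial_i\mathcal D\mathbf E)\cdot\mathbf y\big\rangle+O(t^4).
\]
The terms $\partial_i\mathbf E\cdot G\mathbf E$ and $\mathcal E_{jkl}(\partial_iE_j)E_kE_l$ are total derivatives. Also, $\langle\partial_i\mathcal D\mathbf E\cdot G\mathbf E\rangle=-\langle\partial_i\mathbf E\cdot G\,\mathcal D\mathbf E\rangle$. Hence
\begin{equation}
\langle\dot p_i(t)\rangle=-\frac{t^3}3\langle\partial_i\mathbf E\cdot G\,\mathcal D\mathbf E\rangle+O(t^4).
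\end{equation}
The coefficient must vanish. Contracting it with $v_i$, and adding the results for $\mathbf v$ and $-\mathbf v$, we get $\langle(\mathbf v\cdot\nabla)\mathbf E\cdot G\,(\mathbf v\cdot\nabla)\mathbf E\rangle=0$. Since $G$ is positive definite and $\mathbf v$ has an arbitrary direction, $\mathbf E$ is independent of the position. $\square$

\medskip
If the second moments of the field at a point are isotropic, (\ref{second}) gives
\begin{equation}
\langle\mathbf p(t)\rangle=\Big(1-\frac{\langle\mathbf B^2\rangle}{3\mathcal E^2}\,t^2\Big)\mathbf p(0)+O(t^3).
\end{equation}
The coefficient depends on the total intensity of the field. It does not become small when that intensity is divided among many modes, as the single phase argument of \cite{GC} would require.

\section{Covariant random forces}

The second model of \cite{GC,CaboBizet} is a particle in one space dimension, on which the force in the rest frame is a given random function of the proper time $\tau$. This force is not a field on phase space, but the model can be integrated directly. Write $p=m\sinh\zeta$ and $\mathcal E=m\cosh\zeta$, and take a real finite sum of modes:
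\begin{equation}
m\frac{d\zeta}{d\tau}=\mathcal F(\tau)=\sum_na_n\cos(w_n\tau+\theta_n).
\end{equation}
Here $w_n>0$, the $a_n$ are not all zero, and the phases are independent and uniform. Then
\[
\zeta(\tau)=\zeta(0)+\psi(\tau),\qquad \psi(\tau)=\sum_n\frac{2a_n}{mw_n}\sin\frac{w_n\tau}2\,\cos\Big(\frac{w_n\tau}2+\theta_n\Big).
\]
Averaging $\mathcal E\pm p=me^{\pm\zeta}$ over the phases gives
\begin{equation}
\langle p^\mu(\tau)\rangle=p^\mu(0)\prod_nI_0\Big(\frac{2a_n}{mw_n}\sin\frac{w_n\tau}2\Big),
\end{equation}
where $I_0$ is the modified Bessel function, which exceeds one at every nonzero real argument. Thus, at fixed proper time, the mean rapidity and the drift velocity $\langle p\rangle/\langle\mathcal E\rangle$ are exactly conserved, while the mean of $p^\mu$ is not.

The means in \cite{GC} are taken at fixed laboratory time. Let $v$ and $\gamma$ be the initial velocity and Lorentz factor, and put $\tau_0=t/\gamma=\int_0^\tau(\cosh\psi+v\sinh\psi)\,d\tau'$. Inverting this relation, with $\mathcal F$ and its derivatives taken at $\tau=0$,
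\[
\tau-\tau_0=-\frac{v\mathcal F}{2m}\tau_0^2-\frac{v\mathcal F'}{6m}\tau_0^3+\frac{(3v^2-1)\mathcal F^2}{6m^2}\tau_0^3+O(\tau_0^4).
\]
Since $dp/dt=\mathcal F(\tau)$ and $\langle\mathcal F(\tau_0)\rangle=0$, we have $d\langle p\rangle/dt=\langle(\mathcal F'+\tau_0\mathcal F'')(\tau-\tau_0)\rangle+O(t^4)$. Stationarity gives $\langle\mathcal F\mathcal F'\rangle=\langle\mathcal F^2\mathcal F'\rangle=0$ and $\langle\mathcal F\mathcal F''\rangle=-\langle\mathcal F'^{\,2}\rangle$. For the energy, we differentiate $d\mathcal E/dt=\mathcal F(\tau)\tanh\zeta$ once at $t=0$. The results are
\begin{equation}
\langle p(t)\rangle=p(0)+\frac{v\langle\mathcal F'^{\,2}\rangle}{12m\gamma^3}\,t^4+O(t^5),\qquad \langle\mathcal E(t)\rangle=\mathcal E(0)+\frac{\langle\mathcal F^2\rangle}{2m\gamma^3}\,t^2+O(t^3).
\end{equation}
The mean energy is therefore never constant, and the mean momentum is not constant when $v\neq0$.

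\section*{Summary}

A continuous symmetry of the distribution of a random Hamiltonian implies an exact conservation law. The conserved mean is that of $J+p\cdot\eta$, where $J$ is the Noether charge and $\eta$ is the response of the trajectory to a displacement of the field. Conversely, the validity of this law for all test systems implies the statistical symmetry of the forces. For electromagnetic fields the law has a gauge invariant form.

The term $p\cdot\eta$ is indispensable. A homogeneous random potential of the class considered here cannot restore the mean momentum for all initial momenta, even at one instant, unless it exerts no force. For bounded potentials the drag is bounded above and below by multiples of $\Sigma\sqrt\beta$ as $\beta\to0$. The conservation of the mean momentum asserted in \cite{GC} also fails in both of its applications, for any nonzero finite set of modes.

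The constants in Theorem 3 depend on $T$ and on the size of the potential, so the theorem does not give a long time relaxation rate. The single time statement has been proved for Newtonian potential forces, while Theorem 4 assumes conservation on an interval. Finally, the zero point field without a cutoff is not a function, and nothing is claimed here about renormalized models with radiation reaction.

\end{document}
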